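\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{csconj}{Cosmetic Surgery Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QPI}{\mathbb{Q}\mathrm{P}^1}
\newcommand{\half}{\tfrac12}
\newcommand{\rot}{\mathrm{rot}}

\begin{document}
\title{Cosmetic fillings and the skein exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivariant cosmetic surgery theorem of
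Kotelskiy, Lidman, Moore, Watson, and Zibrowius. The skein exact sequence in
Khovanov homology shows that a positive and a negative filling of the quotient
tangle can only agree if both are thin. This observation replaces the theory of
Khovanov multicurves, and it removes the need for Hanselman's list of possible
cosmetic slopes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The following problem goes back to Gordon \cite{Gordon}:

\begin{csconj}
Surgeries with different slopes on a non-trivial knot in \(S^3\) are different
as oriented three-manifolds.
\end{csconj}

Kotelskiy, Lidman, Moore, Watson, and Zibrowius established an equivariant form
of this statement using immersed curves \cite{KLMWZ}. The purpose of this note
is to prove their theorem by simpler means.

\subsection{Equivariant cosmetic surgeries}
A strong inversion on a knot \(K\subset S^3\) is an orientation-preserving
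involution \(h\) of \(S^3\) that restricts to a reflection of \(K\). For each
slope \(r\in\QPI\), it extends from the knot exterior to an involution \(h_r\)
of \(S^3_r(K)\).

\begin{theorem}[{\cite[Theorem~1.1]{KLMWZ}}]\label{thm:equivariant}
Let \(h\) be a strong inversion on a non-trivial knot \(K\), and let
\(r,r'\in\QPI\). If some orientation-preserving diffeomorphism
\(f\colon S^3_r(K)\to S^3_{r'}(K)\) satisfies \(h_{r'}\circ f=f\circ h_r\),
then \(r=r'\).
\end{theorem}

Passing to quotients turns this into a statement about the rational fillings
\(T(r)\) of a Conway tangle \(T\), that is, of a four-ended tangle in the
three-ball.

\begin{theorem}[{\cite[Theorem~1.2]{KLMWZ}}]\label{thm:tangle}
Let \(T\) be a non-rational Conway tangle, one of whose rational fillings is
the unknot. Then the unoriented links \(T(r)\), \(r\in\QPI\), are pairwise
non-isotopic.
\end{theorem}

Gordon and Luecke showed that \(\infty\) is never part of a cosmetic pair of
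slopes \cite{GL}. Combining results of Boyer and Lines \cite{BL} and of
Ozsv\'ath and Szab\'o \cite{OSrational}, Wu observed that the two slopes have
opposite signs \cite{Wu}. This was sharpened by Ni and Wu \cite{NiWu} and then
by Hanselman, whose theorem leaves only the pairs \(\pm2\) and \(\pm1/n\)
\cite{Hanselman}. Since \cite{KLMWZ} appeared, Daemi, Lidman, and Miller
Eismeier have excluded \(\pm1/n\) using filtered instanton homology
\cite{DLME}. A recent preprint of OpenAI \cite{OpenAI} announces the full
conjecture, which implies both theorems above; it adds a long argument with
non-abelian monopoles to all of these reductions.

The proof in \cite{KLMWZ} starts from Hanselman's theorem. It treats the two
remaining families separately, by computing absolute quantum gradings in
Khovanov homology. This computation rests on the multicurve invariants and
their gluing theorem, the classification of their components, and the fact that
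they detect rational tangles and connectivity \cite{KWZ,KWZthin}.

\subsection{The argument}
Of the restrictions on slopes listed above, we only need those of Gordon--Luecke
and Wu. All pairs of slopes of opposite signs are then treated at once, using
the skein exact sequence and the relative \(\delta\)-grading.

We grade the Khovanov homologies of all fillings of \(T\) so that the skein
sequences between them require no shifts. The Euler characteristic of the
filling of slope \(p/q\) is then \(p\), so an isotopy between a positive and a
negative filling has to shift the grading. On the other hand, the top and
bottom gradings are the same for all finite slopes, except possibly in the two
gradings occupied by the unknot filling. Thus there is room for a shift only if
both fillings are thin. In that case \(K\) has L-space surgeries of both signs,
and is therefore trivial.

The closest precedent is work of Watson \cite{Watson}, who iterated the skein
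sequence to control the homological width of rational fillings. The last step,
from thin fillings of both signs to the trivial knot, is taken from there
\cite[Lemma~4.17]{Watson}. Lemma~\ref{lem:farey} is a variant of the
signature-normalised sequences in \cite[Proposition~5]{MO} and
\cite[Section~2]{Watson}; we prove it directly, without signatures. An approach
via exact triangles is also suggested at the end of \cite[Section~4]{KLMWZ},
although there the triangles are to be split using multicurves. Playing a shift
against an extremal value is the strategy of \cite{DLME} as well. Our
contribution is Proposition~\ref{prop:thin}.

\subsection*{Outline}
Section~\ref{sec:review} fixes conventions and states the results that we
quote. Section~\ref{sec:thin} contains the argument in Khovanov homology, from
which we deduce both theorems in Section~\ref{sec:proof}.

\section{Review of tangles, Khovanov homology, and surgeries}\label{sec:review}

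Khovanov and Heegaard Floer homology are taken over \(\F=\Z/2\). If \(V\) is a
graded vector space, \(V[s]\) is the result of raising all gradings by \(s\).
Link diagrams are drawn on the two-sphere.

\subsection{Reduced Khovanov homology}
Let \(D\) be a link diagram with a basepoint. A generator of its reduced
Khovanov complex \cite{Kh1,Kh2} is a choice of 0- or 1-resolution at each
crossing, together with a label \(1\) or \(x\) on each resulting circle that
misses the basepoint. We give this generator the grading
\[
\delta=\half\big(\#\{\text{labels }1\}-\#\{\text{labels }x\}
-\#\{\text{1-resolutions}\}\big).
\]
The gradings of all generators lie in one coset of \(\Z\) in \(\half\Z\), and
the differential lowers \(\delta\) by one. Write \(\Khr(D)\) for the homology,
with this grading. No orientation of \(D\) is involved.

If \(D\) is oriented and has \(n_+\) positive crossings, then
\(\Khr(D)[n_+/2]\) is the usual \(\delta\)-graded invariant of the oriented
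link. It does not depend on the basepoint \cite{Shumakovitch}. Hence, up to an
overall shift, \(\Khr(D)\) is an invariant \(\Khr(L)\) of the unoriented link
\(L\). As it categorifies the Jones polynomial, it is non-zero, and its Euler
characteristic \(\chi\) with respect to \(\delta\) satisfies \(|\chi|=\det L\).
The link \(L\) is \emph{thin} if \(\Khr(L)\) is supported in a single grading.
In this case \(\dim\Khr(L)=\det L\).

We use two elementary properties.
\begin{enumerate}
\item[(K1)] If \(D_0\) and \(D_1\) are the resolutions of \(D\) at one
crossing, there is a long exact sequence
\[
\cdots\to\Khr(D_1)[-\half]\to\Khr(D)\to\Khr(D_0)
\xrightarrow{\ \partial\ }\Khr(D_1)[-\half]\to\cdots
\]
in which \(\partial\) lowers the grading by one and the other maps preserve it.
All terms are graded by the same coset of \(\Z\).
\item[(K2)] Suppose \(D'\) is obtained from \(D\) by adding a Reidemeister~I
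kink, and let \(j\in\{0,1\}\) be the resolution of the new crossing that gives
back \(D\). Then \(\Khr(D')\cong\Khr(D)[-j/2]\).
\end{enumerate}
Indeed, (K1) holds because the generators with a 1-resolution at the given
crossing span a subcomplex. (K2) follows from the invariance of
\(\Khr(D)[n_+/2]\), since the kink is positive exactly when its 0-resolution
splits off a circle, that is, when \(j=1\).

\subsection{Rational fillings}
Given four-ended tangle diagrams \(X\) and \(Y\), we form \(X+Y\) by attaching
\(Y\) to the right of \(X\), and \(X*Y\) by attaching \(Y\) below \(X\). Let
\(X^\rot\) be \(X\) rotated by a quarter turn in the plane. The rational
tangles \(Q_0\) and \(Q_\infty\) consist of two horizontal and two vertical
arcs, respectively. Let \(Q_1\) be the crossing whose 0-resolution is \(Q_0\)
and whose 1-resolution is \(Q_\infty\). (The other choice would change the sign
of every slope, which does not affect Theorem~\ref{thm:tangle}.) Conway's
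rational tangles \(Q_r\) \cite{Conway} then satisfy
\[
Q_1+Q_r\cong Q_{r+1},\qquad Q_r*Q_1\cong Q_{r/(r+1)},\qquad
Q_r^\rot\cong Q_{-1/r}.
\]
The filling \(X(r)\) is obtained from \(X+Q_r\) by joining the two upper ends
and joining the two lower ends. Moving a crossing or a rotation from \(X\) over
to \(Q_r\) gives isotopies of links
\begin{equation}\label{eq:moves}
(X+Q_1)(r)\cong X(r+1),\qquad
(X*Q_1)(r)\cong X\big(\tfrac{r}{r+1}\big),\qquad
X^\rot(r)\cong X\big(-\tfrac1r\big).
\end{equation}

\subsection{Surgeries and branched covers}
Write \(\Sigma(L)\) and \(\Sigma(T)\) for the two-fold branched covers
associated with a link \(L\) and a Conway tangle \(T\). The tangle \(T\) is
rational if and only if \(\Sigma(T)\) is a solid torus \cite{Lickorish}, and
rational fillings of \(T\) lift to Dehn fillings of \(\Sigma(T)\) along the
lifted slopes \cite{Montesinos}. A rational homology sphere \(Y\) is an
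\emph{L-space} if \(\dim\HFhat(Y)=|H_1(Y;\Z)|\). We quote three results.

\begin{theorem}[Gordon--Luecke \cite{GL}, Wu \cite{Wu}]\label{thm:signs}
If \(K\subset S^3\) is non-trivial and \(S^3_r(K)\cong S^3_{r'}(K)\) as
oriented manifolds for some \(r\neq r'\), then \(r\) and \(r'\) are finite and
\(rr'<0\).
\end{theorem}

Here \cite{GL} excludes the slope \(\infty\), first homology excludes the
slope \(0\), and \cite{Wu} excludes \(rr'>0\).

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OSbranched}]\label{thm:cover}
Every link \(L\) satisfies
\(\det L\leq\dim\HFhat(\Sigma(L))\leq\dim\Khr(L)\). In particular, if \(L\) is
thin, then \(\Sigma(L)\) is an L-space.
\end{theorem}

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:both}
A knot \(K\subset S^3\) that has L-space surgeries of both a positive and a
negative rational slope is trivial.
\end{theorem}

This is a standard consequence of the structure of L-space knots. A knot with a
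positive L-space surgery has a positive integral one
\cite[Proposition~9.6]{OSrational}, so its concordance invariant \(\tau\)
equals its genus \cite{OSlens,OSgenus}. Applied to \(K\) and to its mirror,
this gives \(g(K)=\tau(K)=-g(K)\).

\section{Cosmetic fillings of opposite signs are thin}\label{sec:thin}

We split the slope \(\infty\) into two symbols \(-\infty=\frac{-1}{0}\) and
\(+\infty=\frac10\), both of which label the filling \(T(\infty)\). Recall the
Stern--Brocot construction of the rationals. The pairs
\((\frac{-1}{0},\frac01)\) and \((\frac01,\frac10)\) are \emph{Farey pairs}.
Each Farey pair \((u,v)=(\frac ab,\frac cd)\) has a \emph{mediant}
\(w=\frac{a+c}{b+d}\), and gives rise to two further Farey pairs \((u,w)\) and
\((w,v)\). Every non-zero rational \(w\) occurs exactly once as a mediant, and
it occurs in lowest terms. We call \(u<v\) the \emph{parents} of \(w\); at most
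one of them is infinite. All inductions below proceed from parents to mediants.

\begin{lemma}\label{lem:farey}
For any Conway tangle \(T\), there are \(\Z\)-graded vector spaces \(H(r)\),
\(r\in\Q\cup\{\pm\infty\}\), with the following properties: \(H(r)\) is a shift
of \(\Khr(T(r))\); \(H(-\infty)=H(+\infty)[1]\); and whenever \(w\) has parents
\(u<v\), there is a long exact sequence
\begin{equation}\label{eq:farey}
\cdots\to H_{i+1}(u)\to H_i(v)\to H_i(w)\to H_i(u)\to H_{i-1}(v)\to\cdots
\end{equation}
\end{lemma}

\begin{proof}
Fix a diagram of \(T\), choose \(s_0\in\half\Z\) such that \(\Khr(T(0))[s_0]\)
is \(\Z\)-graded, and set
\[
H(0)=\Khr(T(0))[s_0],\qquad H(\pm\infty)=\Khr(T(\infty))[s_0\mp\half].
\]
Let \((u,v)=(\frac ab,\frac cd)\) be a Farey pair for which \(H(u)\) and
\(H(v)\) have been defined. A \emph{model} for this pair is a tangle diagram
\(X\) together with a number \(s\in\half\Z\) such that
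\begin{enumerate}
\item[(a)] \(X(\frac pq)\) and \(T\big(\frac{cp+aq}{dp+bq}\big)\) are isotopic
links for all \(\frac pq\in\QPI\), and
\item[(b)] \(H(u)\cong\Khr(X(0))[s]\) and
\(H(v)\cong\Khr(X(\infty))[s-\half]\).
\end{enumerate}
Thus \((T,s_0)\) is a model for \((0,+\infty)\). Rotation exchanges the
diagrams \(T(0)\) and \(T(\infty)\), so by \eqref{eq:moves},
\((T^\rot,s_0+\half)\) is a model for \((-\infty,0)\).

Given a model \((X,s)\) for a pair \((u,v)\) with mediant \(w\), define
\(H(w)=\Khr(X(1))[s]\). By (a), this is a shift of \(\Khr(T(w))\). By (b), the
sequence (K1) at the crossing \(Q_1\) of \(X(1)\) is the required sequence
\eqref{eq:farey}.

To continue the induction, we claim that \((X+Q_1,s)\) is a model for
\((w,v)\) and that \((X*Q_1,s+\half)\) is a model for \((u,w)\). In both cases,
(a) follows from \eqref{eq:moves}. For (b), note that \((X+Q_1)(0)\) is the
diagram \(X(1)\), while \((X+Q_1)(\infty)\) is \(X(\infty)\) with a kink that
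is undone by the horizontal resolution, so that \(j=0\) in (K2). Hence
\[
\Khr\big((X+Q_1)(0)\big)[s]\cong H(w),\qquad
\Khr\big((X+Q_1)(\infty)\big)[s-\half]\cong H(v).
\]
Likewise, \((X*Q_1)(\infty)\) is the diagram \(X(1)\), while \((X*Q_1)(0)\) is
\(X(0)\) with a kink that is undone by the vertical resolution, so that
\(j=1\). Hence
\[
\Khr\big((X*Q_1)(0)\big)[s+\half]\cong H(u),\qquad
\Khr\big((X*Q_1)(\infty)\big)[s]\cong H(w).
\]
This proves the claim. Finally, the terms of each sequence \eqref{eq:farey} are
graded by a common coset of \(\Z\). Since \(H(0)\) is \(\Z\)-graded, so is
every \(H(r)\).
\end{proof}

\begin{proposition}\label{prop:thin}
Suppose that \(T(\infty)\) is the unknot and \(\det T(0)=0\). Let \(r'<0<r\) be
rational numbers. If \(\Khr(T(r))\) and \(\Khr(T(r'))\) are isomorphic up to a
shift, then \(T(r)\) and \(T(r')\) are thin.
\end{proposition}

\begin{proof}
After shifting all the spaces in Lemma~\ref{lem:farey} by the same integer, we
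may assume that
\[
H(+\infty)=\F\text{ in grading }0
\qquad\text{and}\qquad
H(-\infty)=\F\text{ in grading }1.
\]
The identity \(\chi(H(\frac pq))=p\) then holds for \(\frac{-1}{0}\),
\(\frac01\), and \(\frac10\). Both sides are additive under taking mediants, so
it holds for all reduced fractions with \(q>0\). In particular,
\(\chi(H(r'))<0<\chi(H(r))\). The hypothesis therefore says that
\begin{equation}\label{eq:shift}
H(r')\cong H(r)[k]\qquad\text{for some integer }k\neq0.
\end{equation}

Let \(M\) and \(m\) be the highest and lowest gradings in which \(H(0)\) is
non-zero. By \eqref{eq:farey} and induction,
\begin{equation}\label{eq:support}
H_i(w)=0\quad\text{for all }w\in\Q\cup\{\pm\infty\}
\quad\text{if }i>\max(M,1)\text{ or }i<\min(m,0).
\end{equation}

Suppose that \(M\geq2\). We show by induction that \(H_M(w)\neq0\) for all
\(w\in\Q\). This is true for \(w=0\). If \(w\) has parents \(u<v\), then
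\eqref{eq:farey} and \eqref{eq:support} give an exact sequence
\[
0\to H_M(v)\to H_M(w)\to H_M(u)\to H_{M-1}(v).
\]
If \(v\) is finite, then \(H_M(w)\) contains \(H_M(v)\neq0\). If
\(v=+\infty\), then \(u\) is finite and \(H_{M-1}(v)=0\), so \(H_M(w)\)
surjects onto \(H_M(u)\neq0\). This completes the induction. So \(H(r)\) and
\(H(r')\) both have highest grading \(M\), contradicting \eqref{eq:shift}.

Suppose that \(m\leq-1\). We argue in the same way with the exact sequence
\[
H_{m+1}(u)\to H_m(v)\to H_m(w)\to H_m(u)\to0.
\]
If \(u\) is finite, then \(H_m(w)\) surjects onto \(H_m(u)\neq0\). If
\(u=-\infty\), then \(v\) is finite and \(H_{m+1}(u)=0\), so \(H_m(w)\)
contains \(H_m(v)\neq0\). So \(H(r)\) and \(H(r')\) both have lowest grading
\(m\), again contradicting \eqref{eq:shift}.

Hence \(0\leq m\leq M\leq1\). By \eqref{eq:support}, both \(H(r)\) and its
non-trivial shift \(H(r')\) are supported in the gradings \(\{0,1\}\). Each of
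them must therefore be supported in a single grading.
\end{proof}

\begin{example}
For \(T=Q_0\), the filling \(T(0)\) is the two-component unlink, and \(H(0)\)
has one generator in each of the gradings \(0\) and \(1\). For \(p\neq0\), the
space \(H(\frac pq)\) is \(\F^{|p|}\), in grading \(0\) if \(p>0\) and in
grading \(1\) if \(p<0\). The isotopic fillings \(T(1)\) and \(T(-1)\) realise
\eqref{eq:shift} with \(k=1\).
\end{example}

\section{Proof of Theorems~\ref{thm:equivariant} and~\ref{thm:tangle}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangle}]
The operations in \eqref{eq:moves} change a tangle only by a homeomorphism of
the ball, and they generate the action of \(\operatorname{PSL}(2,\Z)\) on
slopes. So we may assume that \(T(\infty)\) is the unknot. Then \(\Sigma(T)\)
is the exterior of a knot \(K\) in \(\Sigma(T(\infty))=S^3\), and the slope
\(\infty\) lifts to its meridian. The knot \(K\) is non-trivial because \(T\)
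is not rational. Replacing \(T\) by \(T+Q_n\) for a suitable integer \(n\), we
may also assume that the slope \(0\) lifts to the Seifert longitude. There is
then a sign \(\varepsilon\), independent of \(r\), such that
\[
\Sigma(T(r))\cong S^3_{\varepsilon r}(K)
\]
as oriented manifolds for all \(r\in\QPI\). As \(H_1(S^3_0(K);\Z)\) is
infinite, \(\det T(0)=0\).

Suppose that \(T(r)\) and \(T(r')\) are isotopic for some \(r\neq r'\). Then
\(S^3_{\varepsilon r}(K)\cong S^3_{\varepsilon r'}(K)\) as oriented manifolds,
so by Theorem~\ref{thm:signs}, the slopes \(r\) and \(r'\) are finite and have
opposite signs. By Proposition~\ref{prop:thin}, the links \(T(r)\) and
\(T(r')\) are thin. By Theorem~\ref{thm:cover}, both surgeries are L-spaces.
Theorem~\ref{thm:both} now shows that \(K\) is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
The involution \(h\) is a rotation about an unknotted axis. The quotient of the
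exterior of \(K\) is a ball, in which the image of the axis is a Conway tangle
\(T\). This tangle is not rational, because \(\Sigma(T)\) is the exterior of a
non-trivial knot. With \(T\) parametrised as above, the quotient of
\(S^3_r(K)\) by \(h_r\) is \(S^3\) with branch set \(T(\varepsilon r)\)
\cite{Montesinos}; in particular, \(T(\infty)\) is the unknot. The map \(f\)
descends to an orientation-preserving homeomorphism of \(S^3\) carrying
\(T(\varepsilon r)\) to \(T(\varepsilon r')\). These links are therefore
isotopic, and Theorem~\ref{thm:tangle} gives \(r=r'\).
\end{proof}

\begin{remark}
For slopes of opposite signs, the argument does not use
Theorem~\ref{thm:signs}, and it proves more than was claimed. If \(T\) is
non-rational and parametrised as above, then relatively \(\delta\)-graded
Khovanov homology alone distinguishes every positive filling of \(T\) from
every negative one.
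\end{remark}

\end{document}
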